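\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,indentfirst}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ob}{ob}

\title{Lifting automorphisms of a K3 surface by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\Large Abstract}
\end{center}
{\small
We give a short proof of Jang's theorem on lifting tame and weakly tame automorphisms of a K3 surface from odd characteristic to the Witt vectors. The liftings from one power of $p$ to the next form an affine space, and at each step we take the barycenter of an orbit. This replaces the construction of a lifting from an invariant period. The argument applies to groups of automorphisms without change. It also removes the restriction on the Artin invariant from the theorem.}

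\section{Introduction}

There are two ways to find the deformations of a complex K3 surface that carry a given automorphism. One can look for invariant periods and apply the Torelli theorem, or one can look directly for fixed points in the deformation space. For an automorphism of finite order the second way needs nothing more than averaging. We follow the second way in mixed characteristic, and show that it also reaches automorphisms of infinite order.\\

Throughout, $X$ is a K3 surface over an algebraically closed field $k$ of characteristic $p>2$. We write $W$ for the Witt ring of $k$, $K$ for its fraction field and $W_n=W/p^n$. The Picard group of $X$ equals the N\'eron--Severi lattice $NS(X)$. Either the formal Brauer group of $X$ has finite height, or $X$ is supersingular. In the second case $NS(X)$ has rank 22 and discriminant group $(\Z/p)^{2\sigma}$, where $\sigma$ is the Artin invariant.

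Put $H=H^2_{cris}(X/W)$, and let $T_{cris}(X)\subset H$ consist of the classes orthogonal to the Chern classes of all line bundles. We have representations
$$\rho_X:\Aut(X)\to GL(H^0(X,\Omega^2_X)),\qquad \chi_X:\Aut(X)\to O(T_{cris}(X)).$$
For $X$ of finite height the image of $\chi_X$ is finite (\cite{J2}), and an automorphism $\alpha$ is called \emph{weakly tame} when $\chi_X(\alpha)$ has order prime to $p$. Such an $\alpha$ may itself have infinite order. For any $X$, we call $\alpha$ \emph{tame} when it has finite order prime to $p$, and \emph{symplectic} when $\rho_X(\alpha)=1$.

A subgroup $G\subset\Aut(X)$ is \emph{liftable over $W$} if its action extends to a smooth projective $W$-scheme $\mathfrak X$ with special fiber $X$. An automorphism is liftable if the group it generates is. The theorem to be proved is Theorem 3.3 of \cite{J1}.\\

\textbf{Theorem 3.3} (Jang)\textbf{.} An automorphism $\alpha$ of $X$ is liftable over $W$ in each of the following cases.
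\begin{enumerate}
\item $X$ has finite height and $\alpha$ is weakly tame.
\item $X$ is supersingular and $\alpha$ is tame and not symplectic.
\item $X$ is supersingular with $\sigma\geq2$ and $\alpha$ is tame and symplectic.
\end{enumerate}

The proof in \cite{J1} goes through periods. The Taylor expansion of the Gauss--Manin connection on the universal deformation gives a bijection between formal liftings and certain isotropic lines in $H$. An invariant isotropic line orthogonal to an ample class is then constructed. This uses the slope decomposition and the Dieudonn\'e module in finite height, and four separate cases for a supersingular surface. Finally, crystalline criteria show that the automorphism and the ample bundle extend to the corresponding lifting.

We never construct a period. Suppose that $X$ has been lifted to $W_n$ together with $\alpha$ and some line bundles. The liftings to $W_{n+1}$ form an affine space over $k$, and each line bundle imposes one linear equation on it. The barycenter of an orbit of size prime to $p$ is a lifting to which $\alpha$ extends. For tame $\alpha$ every orbit has such a size. For weakly tame $\alpha$ this remains true on the subspace where all line bundles extend, by one \v{C}ech computation. Besides the foundations of deformation theory and crystalline cohomology, we quote only two facts about Chern classes in $H^1(X,\Omega^1_X)$ (Theorem 2.1). They involve neither liftings nor automorphisms.\\

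Averaging is a classical device in equivariant deformation theory (\cite{Ri}, \cite{ST}). Serre \cite{Se} lifted tame finite group actions on smooth projective varieties with $H^2(\cO)=H^2(T)=0$, a hypothesis which fails for K3 surfaces (see the introduction of \cite{Ke}). Our treatment of line bundles is that of Lieblich and Maulik (\cite{LM}, Section 4), who lifted the Picard group without a group action. The \v{C}ech computation, Proposition 2.2, is the injectivity half of the local Torelli theorem for a single step. Its content goes back to Ogus (\cite{Og}, proof of Corollary 2.5) and Berthelot--Ogus (\cite{BO2}, Remark 3.23), and has been generalized by Lyu and Pan \cite{LP}. We prove it directly, with a homotopy of the kind familiar from \cite{DI}. Our contribution is the observation that this much makes averaging possible for a weakly tame automorphism, so that the rest of the theory of periods can be dropped.\\

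Since the argument treats a whole group at once (Theorem 3.2), it also gives Theorem 3.7 of \cite{J1} (Corollary 3.4). Together with a result of Dolgachev and Keum, it settles the tame case left out of Theorem 3.3.\\

\textbf{Theorem 4.2.} Every tame automorphism of $X$ is liftable over $W$.

\section{Infinitesimal liftings of a K3 surface}

We begin with standard facts, for which \cite{De} and \cite{Og} are references. Differential forms are always relative to the base ring. We have $T_X\simeq\Omega^1_X$ and
\begin{equation}\label{van}
H^1(X,\cO_X)=H^0(X,T_X)=H^2(X,T_X)=0.
\end{equation}
The $W$-module $H$ is free, its cup product is perfect, and $H/p^nH=H^2_{cris}(X/W_n)$.

Let $X_n$ be a smooth lifting of $X$ over $W_n$, where $n\geq1$. By (\ref{van}), an automorphism of $X$ has at most one extension to $X_n$, and so does a line bundle, up to isomorphism. In particular $\Omega^2_{X_n}$ is trivial. Filtering by powers of $p$, we also get $H^1(X_n,\cO_{X_n})=H^0(X_n,\Omega^1_{X_n})=0$.\\

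Let $P$ be the set of isomorphism classes of liftings $X_n\hookrightarrow Y$ over $W_{n+1}$. Since $H^2(X,T_X)=0$, it is a non-empty affine space under the $k$-vector space $H^1(X,T_X)$. To describe the difference of $Y,Y'\in P$, take a finite affine open cover $\{U_i\}$ of $X$ and isomorphisms $f_i:Y|U_i\to Y'|U_i$ which are the identity on $X_n$. Then on functions
\begin{equation}\label{theta}
f_j^*-f_i^*=p^n\theta_{ij},
\end{equation}
where $(\theta_{ij})$ is a cocycle of vector fields on $X$ representing the difference. Here and below, for a vector bundle $E$ on $Y$, we view $p^n$ as an isomorphism from $E|X$ onto $p^nE$.

For $L\in NS(X)$, let $c_1(L)\in H^1(X,\Omega^1_X)$ be the class of $(du_{ij}/u_{ij})$, where $u_{ij}$ are transition functions of $L$. If $L$ extends to $X_n$, it extends to $Y\in P$ exactly when an obstruction $\ob_L(Y)\in H^2(X,\cO_X)$ vanishes. The obstruction is the coboundary of a lifting of the transition functions. Regluing $Y$ by $1+p^n\theta_{ij}$ multiplies a unit $u$ by $1+p^n\theta_{ij}(u)/u$. Hence, with a suitable sign convention,
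\begin{equation}\label{ob}
\ob_L(Y+\theta)=\ob_L(Y)+\theta\cup c_1(L).
\end{equation}
The pairing $H^1(X,T_X)\times H^1(X,\Omega^1_X)\to H^2(X,\cO_X)\simeq k$ in this formula is perfect by Serre duality.

Suppose that a group $G\subset\Aut(X)$ extends to $X_n$. Then $g\in G$ acts on $P$ by composing the embedding $X_n\hookrightarrow Y$ with $g^{-1}$. Thus $gY=Y$ in $P$ if and only if $g$ extends to $Y$. By transport of structure,
\begin{equation}\label{eqv}
g(Y+\theta)=gY+g_*\theta,\qquad \ob_{g_*L}(gY)=g_*\ob_L(Y).
\end{equation}
In particular $G$ acts on $P$ by affine transformations.\\

The two facts we need on Chern classes are the following. The second is used in \cite{J1} as well.

\begin{thm}\label{chern}
\leavevmode
\begin{enumerate}
\item (\cite{GK}, Proposition 10.3.) If $X$ has finite height, the map $c_1\otimes k:NS(X)\otimes k\to H^1(X,\Omega^1_X)$ is injective.
\item (\cite{Og}, Proposition 2.2; see also \cite{GK}, Section 11.) If $X$ is supersingular with $\sigma\geq2$ and $L\notin pNS(X)$, then $c_1(L)\neq0$.
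\end{enumerate}
\end{thm}

The next proposition is needed only for automorphisms of infinite order. A global 2-form $\omega$ on $Y\in P$ has a class $[\omega]$ in $H^2_{dr}(Y/W_{n+1})\simeq H/p^{n+1}H$.

\begin{prop}\label{inj}
Let $Y,Y'\in P$, and let $\omega,\omega'$ be generators of $\Omega^2_Y$ and $\Omega^2_{Y'}$. If $[\omega]=[\omega']$ in $H/p^{n+1}H$, then $Y=Y'$ in $P$.
\end{prop}

\begin{proof}
Take $f_i$ and $\theta_{ij}$ as in (\ref{theta}), and write $\iota$ for contraction. We first show that $[\omega']$ is represented in the \v{C}ech--de Rham complex of $Y$ by
\begin{equation}\label{cocycle}
(f_i^*\omega',\ p^n\iota_{\theta_{ij}}\omega',\ 0)\in C^0(\Omega^2_Y)\oplus C^1(\Omega^1_Y)\oplus C^2(\cO_Y).
\end{equation}

Embed $X$ diagonally in $Z=Y\times_{W_{n+1}}Y'$. Let $D$ be its divided power envelope, compatible with the divided powers of $p$, and put $\Omega^\bullet_D=\cO_D\otimes\Omega^\bullet_Z$. This complex computes the crystalline cohomology of $X/W_{n+1}$, and the identifications with the de Rham cohomology of $Y$ and $Y'$ are induced by the two projections $q$ and $q'$ (\cite{BO1}, Theorem 7.1). Since $p\cO_Y$ has divided powers, $(\mathrm{id},f_i)$ induces a divided power morphism $s_i:Y|U_i\to D$. Regard $(0,\theta_{ij})$ as a section of $T_Z|X=T_X\oplus T_X$, and for a form $\eta$ on $D$ put $h_{ij}\eta=p^n\,(\iota_{(0,\theta_{ij})}\eta)|X$. Then Cartan's formula holds:
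\begin{equation}\label{cartan}
s_j^*-s_i^*=dh_{ij}+h_{ij}d.
\end{equation}
Indeed, on $\cO_Z$ this is (\ref{theta}), and it follows on $d\cO_Z$ because both sides commute with $d$. For $x$ in the ideal of $X$ in $Z$, write $s_i^*x=a$ and $s_j^*x=a+e$, with $e=h_{ij}dx\in p^n\cO_Y$. As $p$ is odd, $p^{nr}/r!\in p^{n+1}W$ for $r\geq2$, so $e^{[r]}=0$ for $r\geq2$. Both sides therefore send $x^{[m]}$ to $a^{[m-1]}e$. These elements generate the algebra $\Omega^\bullet_D$. Hence both sides are derivations with values in $p^n\Omega^\bullet_Y$, and they are equal.

By (\ref{cartan}) and the relation $h_{ij}+h_{jl}=h_{il}$, the rule $\eta\mapsto(s_i^*\eta,h_{ij}\eta,0,\dots)$ is a map of complexes from $\Omega^\bullet_D$ to the \v{C}ech resolution of $\Omega^\bullet_Y$. Its composite with $q^*$ is the augmentation, since $s_i^*q^*=\mathrm{id}$ and $h_{ij}q^*=0$. So it induces $(q^*)^{-1}$ on cohomology. It sends $(q')^*\omega'$ to (\ref{cocycle}), which proves the first assertion.

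Now $[\omega]$ is represented by $(\omega,0,0)$. If $[\omega]=[\omega']$, there are $a\in C^0(\Omega^1_Y)$ and $b\in C^1(\cO_Y)$ with
$$(p^n\iota_{\theta_{ij}}\omega')=\delta a-db,\qquad \delta b=0,$$
where $\delta$ is the \v{C}ech differential. Since $H^1(Y,\cO_Y)=0$, the cocycle $b$ is a coboundary, so $(p^n\iota_{\theta_{ij}}\omega')$ vanishes in $H^1(Y,\Omega^1_Y)$. The map $p^n:H^1(X,\Omega^1_X)\to H^1(Y,\Omega^1_Y)$ is injective because $H^0(X_n,\Omega^1_{X_n})=0$, and contraction with $\omega'$ is an isomorphism $T_X\simeq\Omega^1_X$. Thus $(\theta_{ij})$ vanishes in $H^1(X,T_X)$.
\end{proof}

\section{Lifting of a group of automorphisms}

We keep the notation $X_n$ and $P$.

\begin{lem}\label{triv}
Let $X$ have finite height, and let $g\in\ker\chi_X$ extend to $X_n$. Then $g$ fixes every $Y\in P$ to which all line bundles of $X$ extend.
\end{lem}

\begin{proof}
The de Rham Chern class of a line bundle lies in the first step $F^1$ of the Hodge filtration and maps to $c_1$ in $H^1(X,\Omega^1_X)$. So $NS(X)\otimes k\to H/pH$ is injective by Theorem \ref{chern}(1). As the cup product is perfect, pairing with Chern classes gives a split exact sequence
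$$0\to T_{cris}(X)\to H\to\Hom(NS(X),W)\to0.$$
Let $\omega$ generate $\Omega^2_Y$. Modulo $p^{n+1}$, the crystalline Chern class of $L\in NS(X)$ is the de Rham Chern class of its extension to $Y$ (\cite{BO2}, Section 3). It lies in $F^1$, so it is orthogonal to $[\omega]\in F^2$. By the sequence, $[\omega]\in T_{cris}(X)/p^{n+1}$, and hence $g$ fixes $[\omega]$.

The lifting $gY$ has the same underlying scheme as $Y$, and the class of $\omega$ as a form on $gY$ is $(g^{-1})^*[\omega]=[\omega]$. Proposition \ref{inj} gives $gY=Y$.
\end{proof}

\begin{thm}\label{group}
A subgroup $G\subset\Aut(X)$ is liftable over $W$ under any one of the following conditions.
\begin{enumerate}
\item[(a)] $X$ has finite height and $\chi_X(G)$ has finite order prime to $p$.
\item[(b)] $G$ has finite order prime to $p$ and $\rho_X(G)\neq1$.
\item[(c)] $G$ has finite order prime to $p$ and fixes an ample class $L$ with $c_1(L)\neq0$.
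\end{enumerate}
In case (a), the lifting can be chosen so that all line bundles of $X$ extend to it.
\end{thm}

\begin{proof}
In case (b), let $L$ be the sum of the $G$-translates of an ample class. Put $\Lambda=NS(X)$ in case (a), and $\Lambda=\Z L$ in cases (b) and (c). Starting from $X_1=X$, we construct successive liftings $X_n/W_n$ to which $G$ and all members of $\Lambda$ extend. Given $X_n$, let
$$A=\{Y\in P:\ \ob_M(Y)=0\text{ for all }M\in\Lambda\}.$$
This set is $G$-stable, and we need a fixed point of $G$ in it. If $O\subset P$ is a finite orbit of size prime to $p$, its barycenter
$$\frac1{|O|}\sum_{Y\in O}Y$$
is defined in the affine space $P$. It is fixed by $G$, and it lies in every affine subspace containing $O$.

In cases (a) and (c), a basis of $\Lambda$ has linearly independent Chern classes in $H^1(X,\Omega^1_X)$, by Theorem \ref{chern}(1) and by hypothesis respectively. By (\ref{ob}), $A$ is then defined by affine equations with independent linear parts, so it is a non-empty affine subspace. The action of $G$ on $A$ factors through a finite group of order prime to $p$. This group is $\chi_X(G)$ in case (a), by Lemma \ref{triv}, and $G$ itself in case (c). We take for $X_{n+1}$ the barycenter of any orbit in $A$.

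In case (b), we take for $X_{n+1}$ the barycenter of any orbit in $P$. By (\ref{eqv}), $\ob_L(X_{n+1})$ is a $G$-invariant vector of the line $H^2(X,\cO_X)$. This line is dual to $H^0(X,\Omega^2_X)$, so $G$ acts on it non-trivially. Therefore $\ob_L(X_{n+1})=0$ and $X_{n+1}\in A$.

The $X_n$ form a smooth proper formal scheme over $W$ to which $G$ and $\Lambda$ extend, and $\Lambda$ contains an ample class. By Grothendieck's existence theorem (\cite{EGA}, 5.1.4, 5.4.1 and 5.4.5), the formal scheme, its automorphisms and its line bundles come from a smooth projective $W$-scheme.
\end{proof}

\begin{thm}[\cite{J1}, Theorem 3.3]\label{main}
An automorphism $\alpha$ of $X$ is liftable over $W$ in each of the following cases.
\begin{enumerate}
\item $X$ has finite height and $\alpha$ is weakly tame.
\item $X$ is supersingular and $\alpha$ is tame and not symplectic.
\item $X$ is supersingular with $\sigma\geq2$ and $\alpha$ is tame and symplectic.
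\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{group} to $G=\langle\alpha\rangle$. The first two cases fall under (a) and (b). In the third, let $L$ be the primitive class on the ray of a $G$-invariant ample class. Then $c_1(L)\neq0$ by Theorem \ref{chern}(2), so (c) holds.
\end{proof}

\begin{cor}[\cite{J1}, Theorem 3.7]
Let $X$ have finite height, and suppose that the image of $\chi_X$ has order prime to $p$. Then $X$ has a smooth projective lifting $\mathfrak X/W$ to which all line bundles extend and for which specialization is an isomorphism $\Aut(\mathfrak X\otimes K)\simeq\Aut(X)$.
\end{cor}

\begin{proof}
Take $G=\Aut(X)$ in Theorem \ref{group}(a). For any lifting to which all line bundles extend, specialization of automorphisms is defined and injective (\cite{LM}, Theorem 2.1 and Corollary 2.4). Here it is surjective by construction.
\end{proof}

\begin{rem}
If $G$ is finite of order prime to $p$, all its orbits have size prime to $p$. So Proposition \ref{inj} and Lemma \ref{triv} can be skipped for tame automorphisms, whatever the height of $X$.
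\end{rem}

\section{Symplectic automorphisms}

This section is not needed for Theorem \ref{main}. We check that condition (c) holds for a tame symplectic automorphism when $\sigma=1$, using the following result.

\begin{thm}[\cite{DK}, Theorem 3.3 and Proposition 4.1]\label{dk}
A tame symplectic automorphism of $X$ has order at most 8. For $\ell\neq p$, its trace on $H^2_{\text{\'et}}(X,\Q_\ell)$ is $6,4,2,2,0,1,0$ when its order is $2,3,4,5,6,7,8$ respectively.
\end{thm}

\begin{thm}
Every tame automorphism of $X$ is liftable over $W$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, it remains to treat a tame symplectic $\alpha$ on a supersingular $X$ with $\sigma=1$. Here $NS(X)\otimes\Q_\ell\simeq H^2_{\text{\'et}}(X,\Q_\ell)$. Averaging the traces in Theorem \ref{dk}, we find that the invariant lattice $NS(X)^\alpha$ has rank $22,14,10,8,6,6,4,4$ for $\alpha$ of order $1,\dots,8$. This sublattice is primitive, so its image in $NS(X)/p$ has dimension at least 4.

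The radical of the intersection form on $NS(X)/p$ has dimension $2\sigma=2$. Hence there are $M\in NS(X)^\alpha$ and $M'\in NS(X)$ with $p\nmid M\cdot M'$. Since $c_1(M)\cup c_1(M')$ is the image of $M\cdot M'$ in $k$, we have $c_1(M)\neq0$. If $L_0$ is an invariant ample class and $m$ is large, $L=M+pmL_0$ is invariant and ample, and $c_1(L)=c_1(M)\neq0$. Now Theorem \ref{group}(c) applies.
\end{proof}

\end{document}
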